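# A short proof for the extrema of 3D Potts and random-cluster interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lubetzky proved that the extrema of the low-temperature 3D Potts and random-cluster interfaces are tight around means of order $\log n$, and compared the four constants that arise. We give a short proof that treats the four cases together and determines each mean up to $O(1)$. Apart from the Edwards–Sokal coupling, the only outside result used is the Kotecký–Preiss theorem.

## 1. Introduction

### The model

We identify the vertices of $(\mathbb Z+\frac12)^3$ with closed unit *cubes* with corners in $\mathbb Z^3$, and its edges with the *faces* of these cubes. A cube has *level* $j$ if it lies in $\{j-1\le x_3\le j\}$. A *column* is an infinite vertical stack of cubes. Let $\Pi$ be the set of faces in the plane $x_3=0$.

Cubes are adjacent if they share a face, and $\partial A$ is the set of faces between a set $A$ of cubes and its complement. Two objects *touch* if they have a common point. A set of faces is *connected* if its union is connected in $\mathbb R^3$.

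The *cells* of a set $F$ of faces are the components of the graph of cubes after the edges in $F$ are deleted. Let $\kappa(F)$ be the number of finite cells. If $F$ agrees with $\Pi$ far from the vertical axis, write $\top$ and $\bot$ for the cells containing the distant cubes above and below $\Pi$. We say that $F$ *separates* if $\top\ne\bot$. Put $\operatorname{ex}(F)=|F\setminus\Pi|-|\Pi\setminus F|$.

Fix $q\ge1$, and let $p=1-e^{-\beta}$ and $\lambda_0=(1-p)/p$. Consider the random-cluster model in $[0,n]^2\times[-m,m]$ with Dobrushin boundary conditions, conditioned not to connect the two halves of the boundary. Its set $F$ of closed edges ranges over the separating sets that differ from $\Pi$ only in faces contained in this box, and has probability proportional to
$$\lambda_0^{\operatorname{ex}(F)}q^{\kappa(F)}.$$
For integer $q\ge2$, colour $\top$ red and $\bot$ blue, and give the finite cells independent uniform colours out of $q$. By the Edwards–Sokal coupling this is the Potts model with Dobrushin boundary conditions. Let $\mathbb P$ be a weak limit as $m\to\infty$. It is a measure on the cylinder $\Lambda_n=[0,n]^2\times\mathbb R$. Other conventions for the cylinder change $n$ by $O(1)$, which affects nothing below.

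Let $V_1=\top$ and $V_4=\bot$. Let $V_2$ be the component of red cubes containing $\top$, and $V_3$ the component of blue cubes containing $\bot$. The *$i$-th interface* is $\partial G_i$, where $G_i$ is the union of the infinite components of $V_i^c$. For $i=1,2,3,4$ these are the interfaces $\mathcal I_{\rm top},\mathcal I_{\rm red},\mathcal I_{\rm blue},\mathcal I_{\rm bot}$ of [CL]. Let $M_n^i\ge0$ be the maximum height of the $i$-th interface.

**Theorem 1.** *Fix a real $q\ge1$; for $i=2,3$ assume that $q\ge2$ is an integer. There are $\beta_0$ and $C$, depending only on $q$, with the following property. For each $\beta\ge\beta_0$ there are $\alpha_i>0$ such that for all integers $n,h\ge1$, with $\tau=ne^{-\alpha_ih/2}$,*
$$\mathbb P(M_n^i\ge h)\le C(\tau+\tau^2),\qquad \mathbb P(M_n^i<h)\le C\tau^{-2}.\tag{1}$$
*Moreover, with $(c_2,c_3,c_4)=(1,q-1,q)$, as $\beta\to\infty$,*
$$4\beta-o(1)\le\alpha_1\le4\beta,\qquad \alpha_i-\alpha_1=(c_i+o(1))e^{-\beta}.\tag{2}$$

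By (1), the variable $M_n^i-(2/\alpha_i)\log n$ has exponential tails, uniformly in $n$. Hence $M_n^i-\mathbb EM_n^i$ is tight and
$$\mathbb EM_n^i=\frac2{\alpha_i}\log n+O(1).$$
Reflecting in $\Pi$ and exchanging red with blue shows that the absolute value of the minimum height of the $i$-th interface has the law of $M_n^{5-i}$. So Theorem 1 contains Theorems 1.3 and 1.4 (Potts and random cluster) of [CL], as well as their comparison of rates, with $(\alpha,\gamma,\gamma',\alpha')=(\alpha_1,\alpha_2,\alpha_3,\alpha_4)$. In particular $\alpha'>\alpha$, and $\gamma'>\gamma$ when $q\ne2$.

### Previous work

Dobrushin [D] proved that the Ising interface is rigid, and Gielis and Grimmett [GG] extended this to the random-cluster model. Gheissari and Lubetzky [GL1, GL2] proved the law of large numbers and tightness for the Ising maximum. Chen and Lubetzky [CL] proved tightness, the asymptotics $\mathbb EM_n^i\sim(2/\alpha_i)\log n$, and (2) with $4\beta-O(1)$ as the lower bound. To our knowledge theirs is the only previous proof. Building on it, Chen, Gheissari and Lubetzky [CGL] identified $\alpha_2$ with a bulk connectivity rate and located the corresponding extremum up to $O(1)$.

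The proof in [CL] starts from the rigidity theory of [GG] and has four further stages:

1. Energy–entropy maps isolate and straighten tall pillars.
2. An FKG and domain Markov argument gives submultiplicativity for one interface.
3. A map on triples of interfaces transfers this to the other three.
4. Decorrelation estimates and a second moment computation give tightness.

### What is new

The contribution of this paper is the proof, which needs neither the rigidity theory nor these four stages. It also gives the $O(1)$ centring for all four interfaces.

Much of the earlier work goes into bounding the long-range interaction of the interface with itself after each modification. We remove this interaction once, at the start, by adding random *marks* with nonnegative weights (§3). Weights then factorise exactly, over walls (§4) and at the necks of a pillar (§5). Each $\alpha_i$ is the root of one equation, and the differences in (2) come from a single two-cube shape (§6). The upper tail follows by removing one pillar (§7), and the lower tail by inserting one (§8).

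Several ingredients are borrowed ideas, although we prove everything we need about them. Walls are due to Dobrushin [D], and attaching expansion terms to walls follows [HKZ]. The device that makes those terms nonnegative is due to Dobrushin and Shlosman; see [IST, §3.1]. Cutting pillars into increments is from [GL1]. The renewal equation is the usual one of Ornstein–Zernike theory; see [BF, CG] for tubes of faces. The parity argument in Lemma 2(a) follows Timár [T].

**Conventions.** The letter $C$ and the constants in $O(\cdot)$ depend only on $q$ and may change from line to line. The parameter $\beta$ is large in terms of them. We often use that at most $C^k$ connected sets of $k$ faces contain a given face.

## 2. The full interface

Call a set of faces *even* if every unit lattice segment lies in an even number of its faces. The even sets are exactly the sets $\partial A$, because the cycles of the cubic lattice are generated mod 2 by its 4-cycles. Every connected component of an even set is even. Since $2^{\kappa(F)}$ is the number of finite even subsets of $F$, the function $\kappa$ is additive over connected components, and $\kappa(F)\le|F|$.

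**Lemma 2.**

*(a) If a set $A$ of cubes and its complement are both connected, then $\partial A$ is connected.*

*(b) Let $F_1,F_2$ be sets of faces. Suppose that they do not touch, or that they share one face $f$ and have no common point outside $f$. Then the cells of $F_1\cup F_2$ are the nonempty intersections of a cell of $F_1$ with a cell of $F_2$.*

*Proof.* (a) A component of $\partial A$ is even, so it equals some $\partial B$. The indicator of $B$ is constant on $A$ and on $A^c$. Hence $\partial B=\partial A$.

(b) Let $A$ be a cell of $F_1\cup F_2$. The set $\partial A\cap F_1$ can be odd only at the four sides of $f$. The odd segments of any set of faces form a graph with even degrees, so either none or all four sides are odd. Adding or removing $f$ if necessary, we obtain an even set $\partial A_1\subseteq F_1$ with $\partial(A\triangle A_1)\subseteq F_2$. Thus $A$ is the symmetric difference of a union of $F_1$-cells and a union of $F_2$-cells. So $A$ is a union of the stated intersections, and it is clearly contained in one of them. ∎

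The *full interface* $I$ is the component of $F$ containing the part of $\Pi$ outside $\Lambda_n$. The other components are *bubbles*. A *skin cube* is a cube that touches $I$.

**Lemma 3.** *Suppose that $I\triangle\Pi$ and each bubble are finite. Then two skin cubes lie in the same cell of $F$ if and only if they lie in the same cell of $I$. In particular $F$ separates if and only if $I$ does. In that case, if each cell of $I$ gets the colour of its skin cubes, then $F$ and $I$ have the same sets $G_i$, and these sets are connected.*

*Proof.* All skin cubes lie in one cell of $F\setminus I$, since $I$ is connected and does not touch $F\setminus I$. The first claim follows from Lemma 2(b).

Let $G$ be an infinite component of $V_i^c$. Its complement is connected and infinite. By Lemma 2(a), $\partial G$ is an infinite connected subset of $F$, so it lies in $I$. Hence $G$ is a union of cells of $I$. Of the two infinite cells of $I$, one meets $V_i$, so $G$ contains the other. Therefore $G_i=G$. It remains to check that $G_i$ has the same skin cubes for $F$ as for $I$.

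A path between skin cubes consists of steps across faces of $I$ and stretches that join two skin cubes within a cell of $I$. Each stretch can be replaced by a path within one cell of $F$. So for any union of cells, of $F$ or of $I$, the connections among its skin cubes depend only on which skin cubes it contains. Apply this first to the red and blue cubes, and then to $V_i^c$. ∎

From now on the cells are those of $I$, and the finite ones are called *cavities*. Put
$$D_1=G_1,\qquad D_2=G_2,\qquad D_3=V_3,\qquad D_4=V_4.$$
Thus for $i=1,2$, the set $D_i$ is the component of $V_i^c$ containing $\bot$. These sets are connected unions of cells, they avoid $\top$, and $D_1\supseteq D_2\supseteq D_3\supseteq D_4=\bot$. Filling finite holes does not change the highest level of a set, so $M_n^i$ is the highest level of $D_i$. We drop the index $i$ when it is fixed.

## 3. Making the weights local

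A *polymer* is a finite connected set $\gamma$ of faces. Its weight is $\zeta(\gamma)=\lambda_0^{|\gamma|}q^{\kappa(\gamma)}\le(q\lambda_0)^{|\gamma|}$. For a finite family $L$ of polymers, let $Z(L)$ be the sum of $\prod\zeta(\gamma)$ over its subfamilies of mutually non-touching polymers. A *cluster* $\Gamma$ is a finite set of polymers with connected union.

We use the following case of the Kotecký–Preiss theorem [KP].

> Suppose $b\ge0$ and $\sum_{\gamma'\text{ touching }\gamma}\zeta(\gamma')e^{(1+b)|\gamma'|}\le|\gamma|$ for every polymer $\gamma$. Then $\log Z(L)=\sum_{\Gamma\subseteq L}\varphi(\Gamma)$, the sum being over clusters, where $\varphi(\Gamma)=\sum_{B\subseteq\Gamma}(-1)^{|\Gamma\setminus B|}\log Z(B)$. Moreover, for every $\gamma$,
> $$\sum_{\Gamma\text{ touching }\gamma}|\varphi(\Gamma)|\exp\Big(b\sum_{\gamma'\in\Gamma}|\gamma'|\Big)\le|\gamma|.$$

The hypothesis holds with $b=\beta/2$. Let $K(\Gamma)$ be the set of all faces touching $\Gamma$. A face touches 33 faces, itself included. Taking $\gamma$ to be one face of $K$, we get
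$$\sum_{\Gamma:\,K(\Gamma)=K}|\varphi(\Gamma)|\le\varepsilon^{|K|},\qquad \varepsilon=e^{-\beta/66}.$$
Let $\Phi_n(K)$ be the sum of $\varphi(\Gamma)$ over the clusters in $\Lambda_n$ with $K(\Gamma)=K$. Let $\mathcal K_n$ be the family of finite connected sets of faces that have at least one face in $\Lambda_n$.

Say that $I$ *fits* if all faces of $I\triangle\Pi$ lie in $\Lambda_n$. For such $I$, exchanging the order of summation gives
$$\sum_{K\in\mathcal K_n}\varepsilon^{|K|}|K\cap I|=\chi\operatorname{ex}(I)+\chi_n.\tag{3}$$
Here $\chi=\sum_{K\ni f}\varepsilon^{|K|}=O(\varepsilon)$ is the same for all faces $f$ in $\Lambda_n$, by lattice symmetry, and $\chi_n<\infty$ does not depend on $I$.

For finite $m$, summing over the bubbles gives the partition function of the polymers in the box that do not touch $I$. Divide this by the partition function of all polymers in the box, and let $m\to\infty$. We obtain
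$$\mathbb P(I)\propto\lambda_0^{\operatorname{ex}(I)}q^{\kappa(I)}\exp\Big(-\sum_{K\in\mathcal K_n:\,K\cap I\ne\emptyset}\Phi_n(K)\Big).\tag{4}$$
The limit holds by dominated convergence: (3) bounds the exponent uniformly in $m$, and at most $C^{k+n^2}$ interfaces have $\operatorname{ex}(I)=k$. In particular $I\triangle\Pi$ is a.s. finite. A bubble $\gamma$ has probability at most $\zeta(\gamma)$ for every $m$, so all bubbles are a.s. finite too. Hence Lemma 3 applies. Given $I$, the cavities have independent uniform colours.

Now add the left side of (3) to the exponent in (4), and compensate by replacing $\lambda_0$ with $\lambda=\lambda_0e^{-\chi}$. The term of $K$ becomes
$$\Psi_n(K,I)=\varepsilon^{|K|}|K\cap I|-\Phi_n(K)\mathbf 1_{K\cap I\ne\emptyset},\qquad 0\le e^{\Psi_n(K,I)}-1\le(4\varepsilon)^{|K|}.$$
Expanding $\prod_K\big(1+(e^{\Psi_n(K,I)}-1)\big)$ gives $\sum_U\psi_n(U,I)$, where $U$ runs over finite sets of faces and
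$$\psi_n(U,I)=\sum_{\mathcal K\subseteq\mathcal K_n:\ \bigcup\mathcal K=U}\ \prod_{K\in\mathcal K}\big(e^{\Psi_n(K,I)}-1\big).$$
With $\rho=2\sqrt\varepsilon$ and $\eta=2\rho$,
$$0\le\psi_n(U,I)\le\rho^{|U|}\prod_{\text{connected }K\subseteq U}(1+\rho^{|K|})\le\eta^{|U|}.$$
Note that $\eta\to0$ as $\beta\to\infty$, and $\lambda=(1+O(\eta))e^{-\beta}\le\eta$.

The following properties are immediate from the definition.

- $\psi_n(U,I)$ depends on $I$ only through $U\cap I$, and is invariant under vertical translations.
- It is the product of its values on the connected components of $U$.
- It vanishes unless each component contains a face of $I$ and a face in $\Lambda_n$.

Define $\psi$ in the same way with $\mathbb R^3$ in place of $\Lambda_n$. It is invariant under all lattice translations, and it equals $\psi_n$ when $U$ lies in $\Lambda_n$.

**Definition.** A *surface* is a pair $X=(I,U)$ of sets of faces such that $I$ separates, $I\triangle\Pi$ and $U$ are finite, and both $I$ and $I\cup U$ are connected. In the Potts case it also carries a colouring of its cavities. The *faces of $X$* are those of $I\cup U$, and the faces in $U$ are *marked*. Marks play no part in defining cells. Put
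$$\operatorname{ex}(X)=\operatorname{ex}(I),\qquad \|X\|=\operatorname{ex}(I)+|U|,\qquad w(X)=\lambda^{\operatorname{ex}(I)}q^{\#\text{cavities}}\,\psi(U,I).$$
The power of $q$ is omitted when colours are recorded. We call $\|X\|$ the *size* of $X$. Define $w_n(X)$ in the same way using $\psi_n$ if $I$ fits, and let $w_n(X)=0$ otherwise.

We have shown that **the coloured full interface is a marginal of the random surface with law $\mathbb P(X)\propto w_n(X)$.** We work with this law from now on.

Every column contains a horizontal face of $I$. Call a face of $I$ an *excess face* unless it is the highest horizontal face of $I$ in a column. There are $\operatorname{ex}(I)$ excess faces. If two adjacent columns each have only one horizontal face of $I$, and no face of $I$ lies between the columns, then separation forces the two heights to agree. Hence $I$ fits if and only if all its excess faces lie in $\Lambda_n$.

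Each cavity has an excess face of its own, namely the bottom of one of its lowest cubes. Therefore
$$w(X),\ w_n(X)\le q^{\|X\|}\lambda^{a}\eta^{\|X\|-a}\qquad\text{whenever }0\le a\le\operatorname{ex}(X).\tag{5}$$

## 4. Walls

For $p\in\mathbb Z^2$, let $\ell_p$ be the vertical line through $p$. Call $p$ *flat* if the faces of $X$ touching $\ell_p$ are exactly four unmarked horizontal faces at a common height. By the remark on adjacent columns, $p$ is non-flat exactly when $\ell_p$ touches an excess face or a marked face. So there are at most $4\|X\|$ non-flat points.

Join two points of $\mathbb Z^2$ if they are corners of a common unit square. The components of the set of non-flat points are the *shadows* of $X$. The *block* of a shadow $S$ consists of the columns with a corner in $S$. Distinct blocks have no common column. A shadow $S$ is *near* a column if their horizontal $\ell^\infty$ distance is at most $|S|$.

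**Lemma 4.** *For each set $\mathcal S$ of shadows of a surface $X$ there is a surface $X_{\mathcal S}$, whose shadows are the members of $\mathcal S$, with the following properties.*

*(a) On the block of each $S\in\mathcal S$, it is a vertical translate of $X$. The same translation matches the cavities and the cubes of $\top$ and $D$ in that block.*

*(b) If $\mathcal S$ contains all the shadows near a column, then that column is not moved: its faces, and its cubes in $\top$ and $D$, are the same in $X$ and $X_{\mathcal S}$.*

*(c) Call the surfaces $X_{\{S\}}$ the* walls *of $X$. They determine $X$, their sizes add up to $\|X\|$, and their weights $w_n$ multiply to $w_n(X)$. The walls of $X_{\mathcal S}$ are the $X_{\{S\}}$ with $S\in\mathcal S$.*

*Proof. Heights.* Let $H(p)$ be the greatest height of $I$ on $\ell_p$. Adjacent flat points have the same value of $H$. Fix a shadow $S$. Keep the increments of $H$ along edges with an endpoint in $S$, and replace the others by zero.

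On a triangle with a vertex in $S$ nothing changes, because its other vertices are flat or in $S$. On every other triangle all increments become zero. Triangles generate all cycles, so the new increments are those of a function $H_S$. Normalise it to vanish outside the smallest rectangle containing $S$. Then $H=\sum_SH_S$.

Put $H'=\sum_{S\in\mathcal S}H_S$. For $S\in\mathcal S$, the function $H'-H$ is constant on $S$ together with its neighbours. Also $H'$ is constant along every edge with no endpoint in $\bigcup\mathcal S$.

*Construction.* For $p\in\bigcup\mathcal S$, take the faces of $X$ touching $\ell_p$, with their marks, and raise them by $H'(p)-H(p)$. Around every other line $\ell_p$, put four unmarked horizontal faces at height $H'(p)$. By the previous paragraph, adjacent lines give consistent prescriptions. This defines $X_{\mathcal S}=(I',U')$.

*Separation.* In the retained blocks, call a cube *upper* if it is the translate of a cube of $\top$. In any other column, call it upper if it is above the only horizontal face. Two adjacent columns either lie in one retained block or share a corner $p\notin\bigcup\mathcal S$. In the second case, the upper cubes of both columns are those above height $H'(p)$. So the boundary of the set of upper cubes lies in $I'$, and $I'$ separates.

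*Cells.* Call a column *simple* if it has a flat corner. It has exactly one horizontal face, with $\top$ above it and $\bot$ below it. A path of cubes can leave a block only from a simple column. Stopping paths at the first simple column, we see that the block alone determines which of its cubes lie in $\top$, in $\bot$, or in a common cavity. In particular every cavity lies in one block, and we let it keep its colour. The same stopping argument now shows that the block determines its cubes in $V_i$, and then its cubes in $D_i$. This gives (a).

*Connectedness.* A chain of touching faces of $I$, or of $I\cup U$, stays in one block until it first reaches a face touching a flat line. So every face of $I'$, or of $I'\cup U'$, is joined within that set to the horizontal face of a simple column. All those horizontal faces lie in $\partial D_1(X_{\mathcal S})\subseteq I'$, which is connected by Lemma 2(a). Hence $X_{\mathcal S}$ is a surface.

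If $S$ is not near a column, then the corners of the column lie outside the smallest rectangle containing $S$. This gives (b).

The wall $X_{\{S\}}$ records $H_S$ and the block of $S$, so the walls determine $X$. The construction applied to $X_{\mathcal S}$ returns the same functions $H_S$, and hence the same walls. Finally, each excess face, each cavity and each component of $U$ lies over a single shadow and is only moved vertically. This gives the rest of (c). ∎

**Lemma 5.** *At most $C^k$ surfaces of size $k$ have all their shadows near a given column.*

*Proof.* A connected set of $s$ points near the column can be chosen in at most $C^s$ ways. The shadows have at most $4k$ points in total, so they can be chosen in at most $C^k$ ways.

Given the shadows, explore the lattice points of the connected set $I\cup U$ breadth first, starting from a distant point of $\Pi$. At each point, record which of its twelve faces lie in $I$ and which in $U$. Over a flat point the answer is forced. At most $20k$ lattice points of $X$ lie over non-flat points: at most $4k$ on excess or marked faces, and at most $16k$ on highest faces of columns. So the exploration has at most $C^k$ outcomes. There are at most $q^k$ colourings. ∎

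By Lemma 4(c), deleting a given wall $W$ is injective and divides the probability by $w_n(W)$. So, conditionally on the presence or absence of any other walls, $W$ is present with probability at most $w_n(W)$. Revealing the walls one at a time shows that they are stochastically dominated by independent walls with these probabilities. In particular, for every surface $J$,
$$\mathbb P(\text{all walls of }J\text{ are present})\le w_n(J).\tag{6}$$

Let $T=\sum\|W\|^2$, summed over the walls of $X$. A wall with $w_n(W)>0$ has an excess or marked face in $\Lambda_n$, so its shadow is near one of $n^2$ columns. By (5) and Lemma 5, $\sum_Ww_n(W)\|W\|^4\le C\eta n^2$. This bounds both the mean and the variance of $T$ for the independent walls. Chebyshev's inequality gives
$$\mathbb P(T>\sqrt\eta\,n^2)\le Cn^{-2}.\tag{7}$$

Call a column *clear* if no shadow is near it. At most $CT$ columns are not clear. By Lemma 4(b) with $\mathcal S=\emptyset$, a clear column is the same as in the unmarked plane $\Pi$.

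## 5. Pillars

Let $f$ be a horizontal face at height $j\ge0$, and let $v$ be the cube above it. A *pillar with base $f$* is a pair $Y=(I_Y,U_Y)$ of finite sets of faces such that:

- $I_Y$ and $I_Y\cup U_Y$ are connected;
- the faces of $Y$ not contained in $\{x_3\ge j+1\}$ are exactly the four sides of $v$, and these are unmarked;
- $v$ lies in a finite cell of $I_Y\cup\{f\}$.

The cells of $Y$ are those of $I_Y\cup\{f\}$. The infinite cell is $\top_Y$, the cell of $v$ is $\bot_Y$, and the others are the cavities. The cubes not in $\top_Y$ are *inside* $Y$.

Put $\operatorname{ex}(Y)=|I_Y|-1$. Define colours, $D(Y)$, size and weights as for surfaces, with $w_n(Y)=0$ unless $I_Y$ lies in $\Lambda_n$. The bound (5) still holds.

Let $X'$ be a surface or a pillar. Let $f$ be an unmarked horizontal face of $X'$, with the cube above it in $\top$ and the cube $u$ below it in $D(X')$. Let $Y$ be a pillar with base $f$ that touches $X'$ only along the boundary of $f$. In this situation we write $X'\circ Y$ for the result of replacing $f$ by $Y$, and say that $Y$ is *grafted* on $X'$.

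**Lemma 6.**

*(a) $X=X'\circ Y$ is again a surface, or a pillar, respectively. Its cavities correspond to those of $X'$ and $Y$, and inherit their colours. The cubes inside $Y$ are not in $\top(X)$, and $f$ is the only face of $X'$ that belongs to one of them. Moreover,*
$$D(X)=D(X')\cup D(Y),\qquad w(X)=w(X')w(Y),\qquad w_n(X)=w_n(X')w_n(Y).$$

*(b) Conversely, let $X$ be a surface or a pillar, and let some but not all of its faces form a pillar $Y$ with base $f$. Suppose that $f$ is not a face of $X$ and that the other faces of $X$ touch $Y$ only along the boundary of $f$. Suppose also that the cube $v$ above $f$ is in $D(X)$ and that the four cubes beside $v$ are in $\top(X)$. Then $X=X'\circ Y$ for some $X'$.*

*Proof.* In (b), obtain $X'$ by replacing $Y$ with $f$. It is connected, with or without its marks. If $X'$ is a pillar, include its base during this proof. We first describe the cells of $X$, using only that $X'$ is connected and touches $Y$ only along the boundary of $f$.

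Take a lattice point of $X'$ other than a corner of $f$. It is not on $Y$, so the eight cubes around it lie in one cell of $Y$. If the point is no higher than $f$, this cell is $\top_Y$. If it is higher, follow unit segments of $X'$ until the height of $f$ is first reached. This path avoids $Y$, because the lattice points just above the corners of $f$ are not on $X'$. So the cell is again $\top_Y$. Hence no face of $X'$ other than $f$ belongs to a cube inside $Y$.

Similarly, the part of $Y$ higher than $f$ is connected and avoids $X'$. So all cubes touching that part lie in the cell of $X'$ above $f$. It follows that all cubes inside $Y$ lie in that cell.

By Lemma 2(b), adding $I_Y$ to $X'$ therefore just carves the finite cells of $Y$ out of the cell above $f$. Removing $f$ then merges $\bot_Y$ with the cell of $u$. Thus the adjacency graph of the cells of $X$ is obtained from those of $X'$ and $Y$ by two identifications: $\top_Y$ with the cell above $f$, and $\bot_Y$ with the cell of $u$.

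In both (a) and (b), the cell above $f$ is $\top$. The cell of $u$ is adjacent to $\top$ and lies in $D(X')$ or in $D(X)$. So it is not red if $i=2$, and it is blue if $i=3$. Of the two identified cells, a path in $D$ can use only the cell of $u$, and for $i=2$ a red path can use only $\top$. It follows that $u\in D(X')$ also in case (b), and that $D(X)=D(X')\cup D(Y)$.

The weights multiply because the excess and the number of cavities add, and the two sets of marks do not touch. ∎

Now let $X$ be a surface, or a pillar with base at height $0$. A cube $v$ of level $j\ge1$ is a *neck* if the vertical faces of $X$ at level $j$ are exactly the four sides of $v$, these are unmarked, and the bottom of $v$ is not a face of $X$. A pillar always has a neck at level $1$.

**Lemma 7.** *Let $z\in D(X)$ have level $h\ge1$.*

*(a) We have $\operatorname{ex}(X)\ge4h$. If $t$ of the levels $1,\dots,h$ have no neck, then $\|X\|\ge4h+t$.*

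*(b) Suppose there is a neck at level $j\le h$, where $j\ge2$ if $X$ is a pillar. Then the faces of $X$ not contained in $\{x_3\le j-1\}$ form a pillar $Y$, and $X=X'\circ Y$ with $z\in D(Y)$.*

*Proof.* The connected set $D$ meets each of the levels $1,\dots,h$ in a finite nonempty set.

(a) Each of these levels therefore has at least four vertical faces of $I$. If it has exactly four, they surround a single cube $v\in D$. If $v$ is not a neck, then there is a marked vertical face at this level, or the bottom of $v$ is marked, or the bottom of $v$ is in $I$. In the last case it is not the highest horizontal face of $I$ in its column, since $v\notin\top$.

So every level without a neck adds a further unit to the size. For a pillar, the highest horizontal face of $I_Y$ has not been counted, and it accounts for the $-1$ in $\operatorname{ex}(Y)$.

(b) Let $v$ be the neck and $f$ its bottom. The other cubes of level $j$ are in $\top$, so $v\in D$. The sides of $v$ are the only contact between $Y$ and the rest of $X$, so $Y$ is connected, with or without its marks.

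A path from $v$ that avoids $I_Y\cup\{f\}$ cannot reach another cube of level $j$ or escape to infinity, since it would then join $v$ to $\top$ in $X$. So $Y$ is a pillar and Lemma 6(b) applies. Since $D(X')$ has no cube above level $j-1$, we get $z\in D(Y)$. ∎

## 6. The rates

Fix a face of $\Pi$. A *spike of height $k$* is a pillar $Y$ with this base, together with a *tip* $z\in D(Y)$ of level $k$. A spike is *prime* if it has no neck at levels $2,\dots,k$. It is a *link* if it lies in $\{x_3\le k\}$ and the top face of its tip is unmarked.

A translate of any spike can be grafted on the top face of the tip of a link. Heights add, weights multiply, and the necks of the result are those of the two factors. Conversely, Lemma 7(b) cuts a spike at any neck of level $2,\dots,k$. Hence **every spike is uniquely a sequence of prime links followed by a prime spike**. It is a link exactly when the last factor is one.

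For a prime spike put $s=\|Y\|-4k$. By Lemma 7(a), $s\ge k-1$. The only prime spike with $s=0$ consists of the five unmarked faces covering one cube. We call it the *unit link*, and its weight is $\lambda^4$.

If $s\ge1$ then $\|Y\|\le9s$, so there are at most $C^s$ prime spikes with a given $s$. By (5), each has $w(Y)\lambda^{-4k}\le(C\eta)^s$. Therefore
$$\sum_{\text{prime spikes with }s\ge1}\|Y\|^2\,w(Y)\lambda^{-4k}\le C\eta.\tag{8}$$

Define
$$g_i(\theta)=\sum_{\text{prime links for }D_i}w(Y)\lambda^{-4k}\theta^k,\qquad 0\le\theta\le1.$$
By (8), $\theta\le g_i(\theta)\le\theta+C\eta$ and $g_i'(\theta)=1+O(\eta)$. So the equation $g_i(\theta_i)=1$ has a unique root, and $1-C\eta\le\theta_i\le1$. We **define** $\alpha_i$ by
$$e^{-\alpha_i}=\lambda^4/\theta_i.$$
Thus $\alpha_i=4\beta+O(\eta)$.

Give a spike of height $k$ the *mass* $\nu(Y)=w(Y)e^{\alpha k}$. Masses multiply under grafting, and $\nu$ is a probability measure on the prime links. A *tower* is a link whose last factor is the unit link. Let $N_t(Y)$ be the number of lattice points of $Y$ at height $t$.

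**Lemma 8.** *For every $h\ge1$:*

*(a) the spikes of height $h$ have total mass at most $2$;*

*(b) the towers of height $h$ have total mass at least $1/3$;*

*(c) for every $t$, the sum of $\nu(Y)N_t(Y)$ over the links of height $h$ is at most $C$.*

*Proof.* Let $r(h)$ be the total mass of the links of height $h$, with $r(0)=1$. Take independent prime links with law $\nu$. Then $r(h)$ is the probability that some partial sum of their heights equals $h$, so $r(h)\le1$. Considering the step that jumps over $h$ gives
$$1-r(h)=\sum_{a<h}r(a)\,\nu(k>h-a)\le\mathbb E_\nu[k-1]\le C\eta.$$

For (a), split off the last factor and use $r\le1$ and (8). The mass in (b) is $\theta_i\,r(h-1)\ge1/3$.

For (c), a prime factor $Y_0$ of height $k$ has at most $4(\|Y_0\|+1)$ lattice points. It contributes to $N_t$ only if its base is at one of the $k+1$ heights $a\in[t-k,t]$. The links that have this factor at height $a$ have mass $r(a)\nu(Y_0)r(h-a-k)\le\nu(Y_0)$. Now sum over $Y_0$ and use (8). ∎

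**The differences in (2).** Since $D_i\subseteq D_1$, the difference $g_1-g_i$ is the sum over the prime links for $D_1$ whose tip is not in $D_i$. Such a tip is not in $\bot_Y$, so $k\ge2$. Also $I_Y$ has at least $4k$ vertical faces and two horizontal ones, namely the tops of the tip and of a highest cube of $\bot_Y$. Hence $\operatorname{ex}(Y)\ge4k+1$. By (5), the terms with $s\ge2$ add up to $O(\lambda\eta)$.

If $s=1$, then $k=2$, there are no marks, and $Y$ has only the ten faces just listed. So $Y$ encloses two stacked cubes with a face between them, and the tip is a cavity. This cavity is never in $D_4$. It is outside $D_3$ for $q-1$ of its colours, and outside $D_2$ only when it is red. Thus
$$g_1(\theta)-g_i(\theta)=\lambda\big(c_i\theta^2+O(\eta)\big).$$
Put $\theta=\theta_i$, and use $g_i(\theta_i)=g_1(\theta_1)$ and $g_1'=1+O(\eta)$. This gives $\theta_i-\theta_1=\lambda(c_i+O(\eta))$. Therefore
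$$\alpha_i-\alpha_1=\log(\theta_i/\theta_1)=(c_i+O(\eta))e^{-\beta}.$$
The remaining inequality $\alpha_1\le4\beta$ is proved at the end of §7.

## 7. The upper tail

For a cube $u$, let $J(X,u)$ be the surface obtained from $X$ by keeping only the shadows near the column of $u$. Call a cube $u\in D(X)$ of level $j\ge0$ a *root* if $J(X,u)$ has no neck at levels $1,\dots,j$.

If $u$ is a root, then $J=J(X,u)$ satisfies $u\in D(J)$, by Lemma 4(b). So $\operatorname{ex}(J)\ge4j$ and $\|J\|\ge5j$, by Lemma 7(a). Combining (5), (6) and Lemma 5,
$$\mathbb P(u\text{ is a root})\le\sum_{k\ge5j}C^k\lambda^{4j}\eta^{k-4j}\le2(C^5\eta\lambda^4)^j\le2^{1-j}e^{-\alpha j}.\tag{9}$$

**Lemma 9.** *Let $X$ be a surface, and let $z\in D(X)$ be a cube of positive level that is not a root. Then $X=X'\circ Y$, where $z\in D(Y)$ and the cube below the base of $Y$ is a root of $X'$.*

*Proof.* By Lemma 7(b), $J=J(X,z)$ can be cut at a neck as $J'\circ Y$, with $z\in D(Y)$. A line $\ell_p$ that touches $Y$ either touches a side of the neck, or also touches a face of $J$ below the level of the neck. Either way $p$ is non-flat. Since $Y$ is connected, it lies over a single shadow.

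The block of this shadow contains every face touching $Y$, every cube inside $Y$, and the cubes beside the neck. In particular it contains the column of $z$, so it is not moved in passing from $X$ to $J$. By Lemma 4(a), the hypotheses of Lemma 6(b) therefore hold in $X$ too. So $X=X'\circ Y$.

Suppose the cube $u$ below the base of $Y$ is not a root of $X'$. The same argument gives $X'=X''\circ Y'$ with $u\in D(Y')$. By Lemma 6(a), the top of $u$ is a face of $Y'$ and the cube above it is in $\top_{Y'}$. Hence $X=X''\circ(Y'\circ Y)$, with $z\in D(Y'\circ Y)$ and a lower base.

Repeat this step. The process stops, because every cube of $D$ at level $0$ is a root. ∎

Let $Q_h$ be the number of cubes of level $h$ in $D$. All of them lie in $\Lambda_n$. In Lemma 9 we have $\mathbb P(X)=\mathbb P(X')w_n(Y)$, and $(Y,z)$ is a translate of a spike.

Fix the height of the base and the height $k$ of the spike. We sum $w_n(Y)$ over these spikes and over the $n^2$ possible bases in $\Lambda_n$.

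- The translates lying in $\Lambda_n$ have $w_n=w$. By Lemma 8(a) they contribute at most $2n^2e^{-\alpha k}$.
- There are at most $C^t$ spikes of size $t\ge4k$, and each leaves $\Lambda_n$ for at most $4n(t+1)$ bases. By (5), these translates contribute at most $n(C\lambda)^{4k}\le ne^{-\alpha k/2}$.

Now sum over the level $j$ of the root, using (9). The term $j=h$ accounts for cubes that are themselves roots. We get
$$\mathbb EQ_h\le\sum_{j=0}^h2^{1-j}e^{-\alpha j}\Big(2n^2e^{-\alpha(h-j)}+ne^{-\alpha(h-j)/2}\Big)\le8\tau^2+4\tau.\tag{10}$$
Since $D$ is connected, $M_n\ge h$ implies $Q_h\ge1$. This proves the first bound in (1).

**Proof that $\alpha_1\le4\beta$.** Return to the random-cluster model with finite $m\ge h$. For a cube $u$ of level $0$ in $\Lambda_n$, the event that $F$ separates and $u\in G_1$ is preserved by adding faces to $F$. Adding a face multiplies the weight by at least $\lambda_0$. So, given this event and the states of any other faces, a face of the box is in $F$ with probability at least $\lambda_0/(1+\lambda_0)=e^{-\beta}$.

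If the $4h+1$ faces on the sides and top of the stack of $h$ cubes above $u$ are all in $F$, then this stack lies in $G_1=D_1$. Let $m\to\infty$ and sum over $u$. By (7), the expected number of clear columns in $\Lambda_n$ is at least $n^2/2$ for large $n$. Hence, for $i=1$,
$$\mathbb EQ_h\ge\tfrac12n^2e^{-\beta(4h+1)}.$$
Compare this with (10), letting first $n\to\infty$ and then $h\to\infty$. We obtain $\alpha_1\le4\beta$, which completes the proof of (2).

## 8. The lower tail

We may assume that $\tau$ exceeds a large constant, since otherwise the second bound in (1) is trivial. Then $n$ is large and $h\le\log n$. Let $\mathcal B$ be the set of surfaces of positive probability with $M_n<h$ and $T\le\sqrt\eta\,n^2$. We show that a tower of height $h$ can be grafted on each $X\in\mathcal B$ in many ways.

Let $O$ be the set of lattice points at heights $1,\dots,h$ that lie on $X$ or on the boundary of $\Lambda_n$. Such a point of $X$ lies on an excess face, on a marked face, or on the highest face of a column that is not clear. Hence
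$$|O|\le CT+4nh.$$

Call a translate of a tower of height $h$ *admissible* if its base is the face of a clear column in $\Lambda_n$ and it avoids $O$. For a given tower $Y$, at most $\sum_{y\in O}N_{y_3}(Y)$ horizontal translates meet $O$. By Lemma 8(b) and (c), the admissible translates have total mass at least
$$\tfrac13(n^2-CT)-C|O|\ge\tfrac14n^2.$$

An admissible $Y$ lies in $\Lambda_n$ and touches $X$ only along the boundary of its base. By Lemma 6(a),
$$\mathbb P(X\circ Y)=\mathbb P(X)\,e^{-\alpha h}\,\nu(Y).$$

The map $(X,Y)\mapsto X\circ Y$ is injective on these pairs. Indeed, the tip of $Y$ is the only cube of level $h$ in $D(X\circ Y)=D(X)\cup D(Y)$. Take the part of $X\circ Y$ in the open half-space $\{x_3>0\}$, and its connected component containing the top face of that cube. The closure of this component is $Y$. Replacing $Y$ by its base recovers $X$.

Summing over all pairs gives
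$$1\ge\mathbb P(\mathcal B)\,e^{-\alpha h}\,n^2/4=\mathbb P(\mathcal B)\,\tau^2/4.$$
Together with (7) and $\tau\le n$, this yields
$$\mathbb P(M_n<h)\le4\tau^{-2}+Cn^{-2}\le C\tau^{-2}.$$
The proof of Theorem 1 is complete. ∎
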